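\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,slashed,cite}
\usepackage[linktocpage=true]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ex}{\mathrm{e}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Ex}{\mathrm{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sren}{\mathbb{S}}
\newcommand{\tX}{\tilde{X}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\nn}{\nonumber}

\begin{document}

\begin{center}
{\Large\bf Free energy of real and complex fillings\\[4pt] in topological AdS/CFT}

\vskip 8mm
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
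\noindent
We compute the gravitational free energy of complex supersymmetric solutions to four-dimensional $\mathcal{N}=4$ gauged supergravity, with the boundary conditions of the topological twist on an arbitrary closed three-manifold. For smooth real solutions this quantity is known to vanish. In a complex solution the Killing spinor may become null along a closed surface $\Sigma$. Assuming its norm vanishes transversally, we prove that the free energy is $\pi/2G_4$ times an integer, and that for metrics allowable in the sense of Kontsevich and Segal this integer is the Euler number of $\Sigma$. We then construct solutions. These include smooth real fillings of $S^3$ and of the connected sum of any number $n\geq2$ of copies of $S^1\times S^2$. They also include smooth complex fillings, with real boundary data and allowable metric, whose free energy is strictly negative.
\end{abstract}

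\tableofcontents

\section{Introduction and outline}\label{SecIntro}

A three-dimensional $\mathcal{N}=4$ superconformal field theory can be topologically twisted on any closed oriented Riemannian three-manifold $(M_3,g)$. If the theory has a holographic dual, the large $N$ limit of the resulting three-manifold invariant should be computed by supergravity solutions that fill $M_3$. This makes the twist a useful test of the gravitational path integral: the answer is tightly constrained, and one can ask which saddle points are needed to obtain it.

The holographic problem was formulated by Benetti Genolini, Richmond and Sparks \cite{BRS}, following their treatment of the Donaldson--Witten twist \cite{BRS0}. Working in four-dimensional $\mathcal{N}=4$ gauged supergravity, they showed that the renormalized on-shell action $\Sren$, or \emph{gravitational free energy}, does not depend on $g$. Their main result is that $\Sren=0$ for every smooth real supersymmetric filling. Benetti Genolini, Grinberg and Richmond \cite{BGR} later treated the supersymmetric boundary conditions for the scalars, which require a finite counterterm and a Legendre transform, and again found zero. Two questions remained. The first, raised in both papers, is what happens for complex saddle points. The second is whether smooth fillings exist. It is posed in \cite{BRS}, and to our knowledge no solution to this filling problem has been exhibited. In this paper we address both questions.

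Our main result is a formula for the free energy that covers complex as well as real solutions. From the Killing spinor $\epsilon$ and the dilaton $X$ one forms the function $\rho=X(\epsilon,\epsilon)$, where the bracket is the invariant \emph{bilinear} pairing. In a real solution $\rho$ is positive, but in a complex solution it can vanish. We assume that zero is a regular value of $\rho$, so that $\Sigma\equiv\{\rho=0\}$ is a closed oriented surface, possibly empty. Along $\Sigma$ the spinor determines a complex line bundle $\cL$, and we prove that
\begin{equation}\label{main}
\Sren\ =\ -\frac{\mathrm{Area}(\Sigma)}{4G_4}\ =\ \frac{\pi}{2G_4}\deg\cL\, .
\end{equation}
Here $G_4$ is the Newton constant and the AdS radius is one. All bulk fields may be complex, and no symmetry or topology is assumed for $M_3$ or its filling. In particular the free energy is \emph{real and quantized}. If the bulk metric is allowable in the sense of Kontsevich and Segal \cite{KS}, we show further that
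\begin{equation}\label{mainchi}
\Sren\ =\ \frac{\pi}{2G_4}\,\chi(\Sigma)\, ,
\end{equation}
and that every component of $\Sigma$ has genus at least two. Then $\Sren\leq0$, with equality precisely when $\Sigma$ is empty. The four-dimensional vanishing results of \cite{BRS,BGR} are contained in this last case.

We next turn to existence. We associate a supersymmetric solution to a half-conformally flat Einstein metric together with a solution of the linear equation $(\Delta+2)\psi=0$. This leads to smooth real fillings of
\begin{equation}\label{list}
S^3\, ,\qquad \#^n(S^1\times S^2)\quad(n\geq2)\, ,\qquad S^1\times\cC_\gamma\quad(\gamma\geq2)\, ,
\end{equation}
for suitable boundary metrics, where $\cC_\gamma$ is a closed surface of genus $\gamma$. It also leads to smooth complex fillings of $S^1\times\cC_\gamma$ with
\begin{equation}\label{nonzero}
\Sren\ =\ -\frac{2\pi}{G_4}(\gamma-1)\, .
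\end{equation}
These are real outside a compact set, obey exactly the boundary conditions of \cite{BRS}, and have allowable metric. The vanishing theorem is therefore false for complex saddle points.

Our derivation builds on \cite{BRS}, where the on-shell Lagrangian is written as a total derivative and the action is reduced to a contribution from the locus where the spinor degenerates. What is new is that for complex solutions this contribution is a non-zero residue, and that supersymmetry turns the residue into a Chern number. Equation \eqref{mainchi} resembles the bolt contribution in localization formulas for $\mathcal{N}=2$ supergravity \cite{BPS,BGS}. Those formulas rest on a supersymmetric Killing vector, whereas none is used here. The construction of solutions is a non-Abelian relative of the self-dual solutions in \cite{DGST,FLMS}, and uses the instanton of Atiyah, Hitchin and Singer \cite{AHS}. The real solution on $S^1\times\cC_\gamma$ is of the black saddle type studied in \cite{BCM}, and we include it as the starting point for the complex example.

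The paper is organized as follows. Section \ref{SecSUGRA} fixes the theory, the boundary conditions and the class of fillings. In section \ref{SecGeom} we study the function $\rho$ and the geometry of its zero set. Equations \eqref{main} and \eqref{mainchi} are proved in section \ref{SecOS}. Section \ref{SecSD} gives the general construction of solutions, and section \ref{SecEx} the examples. Section \ref{SecDisc} discusses what the results do and do not imply.

\section{Holographic supergravity theory}\label{SecSUGRA}

In this section we recall the set-up of \cite{BRS,BGR}, using variables in which no complex conjugation appears.

\subsection{Euclidean $\mathcal{N}=4$ gauged supergravity}

As in \cite{BRS} we consider the $Spin(4)$ gauged supergravity of \cite{DFR,CLP}, with coupling $\mathfrak{g}=-1/\sqrt2$ and with one of the two $SU(2)$ gauge fields set to zero. This leaves a metric $G$, a dilaton $X$, an axion $\varphi$ and a gauge field $\mathcal{A}^I$, $I=1,2,3$. We define
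\begin{equation}
a^I\equiv\mathfrak{g}\mathcal{A}^I\, ,\quad f^I\equiv\dd a^I+\tfrac12\epsilon^{IJK}a^J\wedge a^K\, ,\quad u\equiv X^{-2}+\ii\varphi\, ,\quad v\equiv X^{-2}-\ii\varphi\, ,
\end{equation}
so that
\begin{equation}
X^2(u+v)\ =\ 2\, ,\qquad \tX^2\ \equiv\ X^{-2}+\varphi^2X^2\ =\ X^2uv\, .
\end{equation}
Let $f_\pm$ be the self-dual and anti-self-dual parts of $f$, and write $f_\pm^2\equiv\frac12f^I_{\pm\mu\nu}f_\pm^{I\mu\nu}$. All contractions are complex bilinear, and $\Delta\equiv\nabla^\mu\nabla_\mu$. With $\kappa_4^2=8\pi G_4$ the action is
\begin{equation}\label{action}
I\ =\ -\frac{1}{2\kappa_4^2}\int\Big[R(G)-\tfrac12X^4\,\dd u\cdot\dd v+4+X^2+\tX^2-uf_+^2-vf_-^2\Big]\vol_4\, ,
\end{equation}
and the equations of motion are
\begin{align}
2X^{-4}f_-^2\ &=\ \Delta u-X^2(\dd u)^2+u^2-1\, ,\label{ueom}\\
2X^{-4}f_+^2\ &=\ \Delta v-X^2(\dd v)^2+v^2-1\, ,\label{veom}\\
0\ &=\ D(uf_+^I-vf_-^I)\, ,\label{aeom}\\
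R_{\mu\nu}\ &=\ -\tfrac12(4+X^2+\tX^2)G_{\mu\nu}+\tfrac12X^4\partial_{(\mu}u\,\partial_{\nu)}v\nn\\
&\qquad+X^{-2}\big(f^I_{\mu\sigma}f^I_\nu{}^\sigma-\tfrac12G_{\mu\nu}(f_+^2+f_-^2)\big)\, .\label{geom}
\end{align}

The supersymmetry parameter is in the $(\mathbf2,\mathbf2)$ of $Spin(4)$. In the truncated theory nothing acts on the second index, so the Killing spinor equations split into two copies of one system. We may thus regard $\epsilon$ as a section of $\cS\otimes E$, where $\cS=\cS^+\oplus\cS^-$ is the spinor bundle and $E$ is the rank two gauge bundle. Only the tensor product need exist globally. The 't~Hooft symbols of \cite{BRS} act on $E$ as traceless matrices $\tau^I\equiv-\eta^I$ obeying $\tau^I\tau^J=-\delta^{IJ}+\epsilon^{IJK}\tau^K$. The covariant derivative is $D=\nabla+\frac12a^I\tau^I$, and $E$ has curvature $\frac12f^I\tau^I$. In an orthonormal frame with $\vol_4=\Ex^{1234}$ the chirality operator is $\Gamma_5=-\Gamma_{1234}$, so that $f_\pm$ acts only on $\cS^\pm$.

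Now set\footnote{The sign of $X^{1/2}$ is immaterial, and may be chosen locally.}
\begin{equation}
\lambda\ \equiv\ X^{-1/2}\epsilon\, ,\qquad\sF\ \equiv\ \tfrac12\tau^If^I_{\mu\nu}\Gamma^{\mu\nu}\, ,\qquad\Phi\ \equiv\ X^{-2}-\ii\varphi\Gamma_5\, .
\end{equation}
Thus $\Phi=v$ on $\cS^+$ and $\Phi=u$ on $\cS^-$. The gravitino and dilatino equations of \cite{BRS} become
\begin{align}
D_\mu\lambda\ &=\ \tfrac14\big[X^{-1}\sF-X(1+\Phi)\big]\Gamma_\mu\lambda+\tfrac14X^2(\partial_\mu\Phi)\lambda\, ,\label{grav}\\
\sF\lambda\ &=\ X^3(\partial_\mu\Phi)\Gamma^\mu\lambda+X^2(1-\Phi)\lambda\, .\label{dil}
\end{align}
The product of the invariant symplectic forms on $\cS$ and $E$ is a parallel symmetric bilinear form $(\cdot,\cdot)$ on $\cS\otimes E$. With respect to it $\Gamma_\mu$ and $\Gamma_5$ are symmetric and $\tau^I$ is antisymmetric, so $\sF$ is symmetric. We normalize it to be the usual positive norm on symplectic-Majorana spinors.

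\subsection{Smooth fillings}\label{SecFill}

Let $Y_4$ be a compact connected oriented four-manifold with $\partial Y_4=M_3$. By a \emph{smooth filling} of $(M_3,g)$ we mean a solution of \eqref{ueom}--\eqref{geom}, \eqref{grav} and \eqref{dil} on the interior of $Y_4$, with the following properties. The fields are smooth and may be complex, $G$ is non-degenerate, and $X$ is nowhere zero. A volume form $\vol_4$ for $G$ is given, and is asymptotically positive. Near the boundary $z=0$ the fields have Fefferman--Graham expansions, which as usual may be differentiated term by term, of the form
\begin{align}
G\ &=\ \frac{\dd z^2}{z^2}+h\, ,& h\ &=\ z^{-2}\big(g+O(z^2)\big)\, ,\nn\\
\log X\ &=\ zX_1-\tfrac14z^2R+z^3\ell_3+o(z^3)\, ,&\varphi\ &=\ O(z^2)\, ,\label{bc}\\
a\ &=\ \omega(g)+O(z)\, ,&\epsilon\ &=\ z^{-1/2}\big(\varepsilon+O(z^2)\big)\, .\nn
\end{align}
Here $R$ is the Ricci scalar of $g$. On the boundary $E$ is identified with the spin bundle of $g$, with connection $\omega(g)$, and $\varepsilon\neq0$ is the resulting constant singlet spinor, which obeys $\Gamma_{\bar z}\varepsilon=\varepsilon$. Note that $(\varepsilon,\varepsilon)$ is a non-zero constant, while $(\varepsilon,\Gamma_5\varepsilon)=0$ because $\Gamma_5$ anticommutes with $\Gamma_{\bar z}$. Equations \eqref{bc} are the topological twist boundary conditions. In \cite{BRS} one imposes in addition $X_1=0$. We leave $X_1$ free, although it will vanish in all our examples.

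A filling is \emph{real} if $G$ is Riemannian, $X>0$, the fields $\ii\varphi$ and $a^I$ are real, and $\epsilon$ is symplectic-Majorana.

We shall also use the following notion from \cite{KS}. A complex metric is \emph{allowable} if the quadratic form $\xi\mapsto\xi\wedge*\xi$ on real $p$-forms has positive definite real part, for every $p$. This is an open condition, satisfied by Riemannian metrics. By Theorem 2.2 of \cite{KS} it holds if and only if the metric is $\sum_i\Lambda_i\,\dd y_i^2$ in some real basis, with $\Lambda_i\neq0$ and $\sum_i|\arg\Lambda_i|<\pi$. By Proposition 2.5 of \cite{KS} the restriction of an allowable metric to a real subspace is allowable. Allowability was proposed as a criterion for gravitational saddle points in \cite{Witten}, and tested on supersymmetric indices in \cite{BM}.

\subsection{Holographic renormalization}

Cut off $Y_4$ at $M_\delta\equiv\{z=\delta\}$, and let $K$ be the mean curvature of $M_\delta$ with respect to the outward unit normal $\partial_n=-z\partial_z$. The free energy is
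\begin{equation}\label{Sdef}
\Sren\ \equiv\ \lim_{\delta\to0}\Big[I+\frac{1}{\kappa_4^2}\int_{M_\delta}\big(-K+X+X^{-1}+\tfrac12R(h)\big)\vol_h\Big]-\frac{1}{2\kappa_4^2}\int_{M_3}X_1R\,\vol_g\, .
\end{equation}
Counterterms quadratic in $\varphi$ have been dropped, since they do not survive the limit. For $X_1=0$ this is precisely the quantity computed in \cite{BRS}. For $X_1\neq0$ a finite counterterm and a Legendre transform are needed \cite{BGR}, and we have included them in the standard way \cite{FP}. Namely, the superpotential $X+X^{-1}$ differs from the counterterm $2+(X-1)^2$ of \cite{BRS} by the finite term $-(X-1)^3$. This shifts the momentum conjugate to $X_1$ from the value $(4X_1^2-2X_2)/\kappa_4^2$ found there to $(X_1^2-2X_2)/\kappa_4^2=R/2\kappa_4^2$, where $X_2$ is the coefficient of $z^2$ in $X$. The last term in \eqref{Sdef} is then the Legendre transform.

\section{Geometric reformulation}\label{SecGeom}

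We first derive the equations obeyed by $\rho$. For real solutions these are equivalent to equations in \cite{BRS}. The frame used there degenerates on the locus of interest to us, so we give a derivation that never divides by a spinor norm. We then analyse the Killing spinor equations along $\{\rho=0\}$.

\subsection{Spinor bilinears}\label{SecBil}

Decompose $\lambda=\lambda_++\lambda_-$ by chirality, and define
\begin{equation}
N_\pm\equiv(\lambda_\pm,\lambda_\pm)\, ,\qquad V_\mu\equiv2(\lambda_+,\Gamma_\mu\lambda_-)\, ,\qquad\rho\equiv X^2(N_++N_-)=X(\epsilon,\epsilon)\, .
\end{equation}
These are smooth and globally defined. If $N_\pm\neq0$, then in an orthonormal frame the four spinors $\Gamma_\mu\lambda_\pm$ are an orthogonal basis of $\cS^\mp\otimes E$, each of square $N_\pm$. Expanding $\lambda_\mp$ in this basis gives
\begin{equation}\label{Fierz}
\slashed V\lambda_\pm\ =\ 2N_\pm\lambda_\mp\, ,\qquad V^2\ =\ 4N_+N_-\, .
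\end{equation}
These identities are polynomial in $\lambda$, so they hold also when $N_\pm=0$.

Using \eqref{grav}, the symmetry of $\sF$, and then \eqref{dil}, we compute
\begin{align}
\partial_\mu N_+\ &=\ \tfrac12\big(X^{-1}\sF\lambda_+-X(1+v)\lambda_+\, ,\,\Gamma_\mu\lambda_-\big)+\tfrac12X^2N_+\partial_\mu v\nn\\
&=\ \tfrac12\rho\,\partial_\mu v-\tfrac12Xv\,V_\mu\, .\label{dN}
\end{align}
The same equation holds for $N_-$, with $v$ replaced by $u$. Adding the two, and using $N_++N_-=\frac12\rho(u+v)$, we obtain
\begin{equation}\label{drho}
\dd\rho\ =\ -XV\, .
\end{equation}
Equation \eqref{dN} now says that $2N_+-\rho v=\rho u-2N_-$ is constant. The constant equals $N_+-N_-+\ii\varphi\rho$, which is $O(z)$ by \eqref{bc}, and so it vanishes. With \eqref{Fierz} this gives
\begin{equation}\label{N}
N_+\ =\ \tfrac12\rho v\, ,\qquad N_-\ =\ \tfrac12\rho u\, ,\qquad(\dd\rho)^2\ =\ \tX^2\rho^2\, .
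\end{equation}
Next contract \eqref{grav} with $\Gamma^\mu$. Since $\Gamma^\mu\sF\Gamma_\mu=0$,
\begin{equation}
\nabla^\mu V_\mu\ =\ 2(\lambda,\Gamma^\mu D_\mu\lambda)\ =\ -2X\big[(1+u)N_++(1+v)N_-\big]-V\cdot\dd\log X\, .
\end{equation}
Hence $\Delta\rho=2(1+\tX^2)\rho$, and wherever $\rho\neq0$ we have
\begin{equation}\label{Laplog}
\Delta\log\rho\ =\ 2+\tX^2\, .
\end{equation}

\subsection{The null locus}\label{SecNull}

From now on we assume that zero is a regular value of $\rho$, viewed as a map to $\C=\R^2$. Since $\rho$ diverges at the conformal boundary, $\Sigma\equiv\{\rho=0\}$ is a closed surface. We orient it so that its orientation, together with that of the $\rho$-plane, gives the orientation of $Y_4$. The assumption holds automatically for real fillings. Indeed \eqref{grav} is a linear ordinary differential equation along any curve, so $\lambda$ has no zeros, and a non-zero symplectic-Majorana spinor has $\rho>0$.

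Along $\Sigma$ the one-form $\dd\rho$ is non-zero, and it is null by \eqref{N}. We may therefore choose, locally along $\Sigma$, a complex orthonormal frame with $\vol_4=\Ex^{1234}$ and $\dd\rho=\Ex^3+\ii\Ex^4$. Then
\begin{equation}\label{stardrho}
*\dd\rho\ =\ -\ii\,\dd\rho\wedge\Ex^{12}\qquad\text{along }\Sigma\, .
\end{equation}
This equation determines $\Ex^{12}$ modulo multiples of $\dd\rho$, so its pull-back $\varpi$ is a global two-form on $\Sigma$. The induced metric is the pull-back of $(\Ex^1)^2+(\Ex^2)^2$. Thus $\varpi$ is the complex area form, with a definite choice of sign, and we define
\begin{equation}
\mathrm{Area}(\Sigma)\ \equiv\ \int_\Sigma\varpi\, .
\end{equation}

By \eqref{N} both $N_+$ and $N_-$ vanish on $\Sigma$. Equations \eqref{Fierz} and \eqref{drho} then give $(\Gamma_3+\ii\Gamma_4)\lambda_\pm=0$. The kernel of $\Gamma_3+\ii\Gamma_4$ in $\cS^+$ is spanned by a single spinor $o$, and its kernel in $\cS^-$ by $\tilde o\equiv\Gamma_1o$. Hence
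\begin{equation}\label{factor}
\lambda_+\ =\ o\otimes e_+\, ,\qquad\lambda_-\ =\ \tilde o\otimes e_-\, ,
\end{equation}
for local sections $e_\pm$ of $E|_\Sigma$. They are linearly independent, since $V$ is proportional to their symplectic product and $V\neq0$. We have therefore split $E|_\Sigma=L\oplus L^{-1}$, with $L$ spanned by $e_+$. We define $\cL\equiv L^2=\mathrm{Hom}(L^{-1},L)$. As a subbundle of $\mathrm{End}(E)$ this exists globally, even if $E$ does not.

The spinors $o$ and $\tilde o$ both have $\Gamma_{34}=\ii$. Since $\Gamma_{12}=\Gamma_5\Gamma_{34}$, they obey $\Gamma_2o=\ii\tilde o$ and $\Gamma_2\tilde o=-\ii o$. Let $k_\pm$ be the pull-backs of $\Ex^1\pm\ii\Ex^2$ to $\Sigma$, and let $\Gamma_{(1)}$ be that of $\Gamma_\mu\dd x^\mu$. As $\Ex^3+\ii\Ex^4$ pulls back to zero,
\begin{equation}\label{Gamma1}
\Gamma_{(1)}o\ =\ k_+\tilde o\, ,\qquad\Gamma_{(1)}\tilde o\ =\ k_-o\, ,\qquad k_-\wedge k_+\ =\ 2\ii\varpi\, .
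\end{equation}

We now compute the curvature of $L$. Define the two-form $\ff$ to be the diagonal part of the field strength, so that $f^I\tau^Ie_\pm=\pm\ff\,e_\pm$ modulo $e_\mp$, and let $\slashed\ff\equiv\frac12\ff_{\mu\nu}\Gamma^{\mu\nu}$. Take the $e_+$ component of the positive chirality part of \eqref{dil}, and the $e_-$ component of the negative chirality part. By \eqref{factor} the derivatives of the scalars drop out, leaving
\begin{equation}\label{dilSigma}
\slashed\ff\,o\ =\ X^2(1-v)\,o\, ,\qquad\slashed\ff\,\tilde o\ =\ -X^2(1-u)\,\tilde o\, .
\end{equation}
On the other hand, writing $\ff_{j\bullet}\equiv\ff_{j3}+\ii\ff_{j4}$ for $j=1,2$, the Clifford algebra gives
\begin{align}
\slashed\ff\,o\ &=\ \ii(\ff_{34}+\ff_{12})\,o-(\ff_{1\bullet}+\ii\ff_{2\bullet})\Gamma_3\tilde o\, ,\nn\\
\slashed\ff\,\tilde o\ &=\ \ii(\ff_{34}-\ff_{12})\,\tilde o-(\ff_{1\bullet}-\ii\ff_{2\bullet})\Gamma_3o\, .
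\end{align}
The spinors $o,\tilde o,\Gamma_3o,\Gamma_3\tilde o$ form a basis. We deduce that $\ff_{j\bullet}=0$, and that $2\ii\ff_{12}=X^2(2-u-v)=2(X^2-1)$. Since $\Ex^4=\ii\Ex^3$ on $T\Sigma$, the pull-back of $\ff$ is
\begin{equation}\label{fSigma}
\ff|_\Sigma\ =\ \ii(1-X^2)\varpi\, .
\end{equation}

Next write the gauge connection along $\Sigma$ as
\begin{equation}
De_+\ =\ A\,e_++b_+e_-\, ,\qquad De_-\ =\ A'e_-+b_-e_+\, ,
\end{equation}
so that $A$ is a connection on $L$. Pull back \eqref{grav} to $\Sigma$. Take the $e_-$ component of its positive chirality part, and the $e_+$ component of its negative chirality part. The spin connection and the derivatives of the scalars drop out, and \eqref{Gamma1} gives
\begin{equation}
b_+o=\tfrac14k_-\big[-X^{-1}\slashed\ff-X(1+v)\big]o\, ,\qquad b_-\tilde o=\tfrac14k_+\big[X^{-1}\slashed\ff-X(1+u)\big]\tilde o\, .
\end{equation}
By \eqref{dilSigma} these reduce to
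\begin{equation}\label{b}
b_\pm\ =\ -\tfrac12Xk_\mp\, .
\end{equation}
Finally, the $e_+$ component of $D^2e_+=\frac12f^I\tau^Ie_+$ reads $\dd A=\frac12\ff|_\Sigma+b_+\wedge b_-$. On substituting \eqref{fSigma} and \eqref{b} the dilaton cancels:
\begin{equation}
\dd A\ =\ \tfrac{\ii}{2}(1-X^2)\varpi+\tfrac{\ii}{2}X^2\varpi\ =\ \tfrac{\ii}{2}\varpi\, .
\end{equation}
The first Chern form of $\cL=L^2$ is $\frac{\ii}{\pi}\dd A$. We conclude that
\begin{equation}\label{areadeg}
\mathrm{Area}(\Sigma)\ =\ -2\pi\deg\cL\, ,
\end{equation}
and that the same holds for each component of $\Sigma$ separately.

\subsection{Allowable metrics}\label{SecAllow}

Suppose now that $G$ is allowable. By continuity from the boundary, $\vol_4$ has positive real part. Write $\rho=\rho_1+\ii\rho_2$ with $\rho_1,\rho_2$ real. Along $\Sigma$, equation \eqref{stardrho} gives
\begin{equation}
\dd\rho_1\wedge*\dd\rho_1+\dd\rho_2\wedge*\dd\rho_2\ =\ \dd\bar\rho\wedge*\dd\rho\ =\ 2\,\dd\rho_1\wedge\dd\rho_2\wedge\Ex^{12}\, ,
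\end{equation}
so $\mathrm{Re}\,\varpi>0$. The induced metric on $\Sigma$ is allowable, and at any point equals $\Lambda_1\dd y_1^2+\Lambda_2\dd y_2^2$ in some oriented real basis. Taking principal square roots, positivity of $\mathrm{Re}\,\varpi$ fixes $\varpi=\sqrt{\Lambda_1}\sqrt{\Lambda_2}\,\dd y_1\wedge\dd y_2$. Hence $k_+$ is a non-zero complex multiple of $\sqrt{\Lambda_1}\,\dd y_1+\ii\sqrt{\Lambda_2}\,\dd y_2$. Since $\sqrt{\Lambda_2}/\sqrt{\Lambda_1}$ has positive real part, $k_+$ is an orientation-preserving real isomorphism from the tangent plane to $\C$.

The off-diagonal part $b_-$ of the connection is a global one-form with values in $\cL$. By \eqref{b} it is therefore an isomorphism of oriented real bundles $T\Sigma\cong\cL$, and
\begin{equation}\label{degchi}
\deg\cL\ =\ \chi(\Sigma)\, .
\end{equation}
Moreover, \eqref{areadeg} and $\mathrm{Re}\,\varpi>0$ show that each component of $\Sigma$ has negative Euler number.

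\section{On-shell action}\label{SecOS}

We are now ready to evaluate \eqref{Sdef}. Eliminating $R(G)$ with the trace of \eqref{geom} gives
\begin{equation}\label{Ios1}
I\ =\ \frac{1}{2\kappa_4^2}\int\big[4+X^2+\tX^2+uf_+^2+vf_-^2\big]\vol_4\, .
\end{equation}
Adding $v$ times \eqref{ueom} to $u$ times \eqref{veom}, we find
\begin{equation}
uf_+^2+vf_-^2\ =\ \tX^2-X^2+\tfrac12\nabla^\mu\big(X^4\partial_\mu(uv)\big)\, ,
\end{equation}
and hence
\begin{equation}\label{Ios2}
I\ =\ \frac{1}{\kappa_4^2}\int\Big[(2+\tX^2)\vol_4+\tfrac14\dd\big(X^4*\dd(uv)\big)\Big]\, .
\end{equation}
The integrand is smooth, so we may remove the neighbourhood $\{|\rho|<r\}$ of $\Sigma$ and let $r\to0$. Denote its boundary by $\mathrm{T}_r$. On the complement \eqref{Laplog} applies, and Stokes' theorem gives
\begin{equation}\label{Stokes}
\kappa_4^2I\ =\ \int_{M_\delta}\Big[\partial_n\log\rho+\tfrac14X^4\partial_n(uv)\Big]\vol_h-\lim_{r\to0}\int_{\mathrm{T}_r}\frac{*\dd\rho}{\rho}\, .
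\end{equation}

Consider first the last term. By \eqref{stardrho}, near $\Sigma$ we have $*\dd\rho=-\ii\,\dd\rho\wedge\hat\varpi+O(|\rho|)$, where $\hat\varpi$ is a smooth two-form that pulls back to $\varpi$. After division by $\rho$ the error is bounded, so its integral over $\mathrm{T}_r$ is $O(r)$. Therefore
\begin{equation}\label{residue}
\lim_{r\to0}\int_{\mathrm{T}_r}\frac{*\dd\rho}{\rho}\ =\ (-\ii)(2\pi\ii)\int_\Sigma\varpi\ =\ 2\pi\,\mathrm{Area}(\Sigma)\, .
\end{equation}

It remains to check that the conformal boundary contributes nothing, as in the real case. Write $\ell\equiv\log X$ and $t\equiv\log\rho$. From \eqref{bc} we have $t=-\log z+\mathrm{constant}+zX_1+O(z^2)$. The square of the tangential gradient of $t$ is $O(z^4)$, as is $\varphi^2$. Thus \eqref{N} and $uv=X^{-4}+\varphi^2$ give
\begin{equation}
\partial_nt\ =\ X^{-1}+O(z^4)\, ,\qquad\tfrac14X^4\partial_n(uv)\ =\ -\partial_n\ell+O(z^4)\, .
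\end{equation}
Since $\Delta=\partial_n^2+K\partial_n+\Delta_h$, equation \eqref{Laplog} then determines the mean curvature:
\begin{equation}\label{K}
K\ =\ 2X+X^{-1}+\partial_n\ell-X\Delta_ht+O(z^4)\ =\ 3+z^2\big(\tfrac14R+\tfrac32X_1^2\big)+O(z^3)\, .
\end{equation}
The sum of \eqref{ueom} and \eqref{veom} is $\Delta\ell+\sinh2\ell=O(z^4)$. At order $z^3$ this reads
\begin{equation}
2\ell_3\ =\ \tfrac14RX_1+\tfrac16X_1^3-\Delta_gX_1\, .
\end{equation}
The integrands over $M_\delta$ in \eqref{Stokes} and \eqref{Sdef} therefore add up to
\begin{align}
-2\sinh\ell-2\partial_n\ell+X\Delta_ht+\tfrac12R(h)+O(z^4)\ &=\ z^3\big(4\ell_3-\tfrac13X_1^3+\Delta_gX_1\big)+o(z^3)\nn\\
&=\ z^3\big(\tfrac12RX_1-\Delta_gX_1\big)+o(z^3)\, .
\end{align}
The Laplacian integrates to zero on the closed manifold $M_3$, and the remaining term cancels the Legendre transform in \eqref{Sdef}.

Only the residue \eqref{residue} is left. Using \eqref{areadeg}, we conclude that \emph{every smooth filling for which zero is a regular value of $\rho$ has}
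\begin{equation}\label{final}
\Sren\ =\ -\frac{2\pi}{\kappa_4^2}\,\mathrm{Area}(\Sigma)\ =\ \frac{4\pi^2}{\kappa_4^2}\deg\cL\, .
\end{equation}
This is \eqref{main}. For allowable metrics \eqref{mainchi} follows from \eqref{degchi}.

\section{Self-dual solutions}\label{SecSD}

In this section we reduce a class of supersymmetric solutions to a linear problem. The idea is to set $v=1$ and $f_+=0$. The matter fields then drop out of the Einstein equation, although $u$ and $f_-$ are non-trivial.

\subsection{Local solutions}\label{SecLocal}

Let $G$ be a real or complex metric with $R_{\mu\nu}=-3G_{\mu\nu}$ and vanishing self-dual Weyl tensor. Let $\psi$ be a nowhere zero function with
\begin{equation}\label{psi}
(\Delta+2)\psi\ =\ 0\, .
\end{equation}
Equivalently, $\bar G\equiv\psi^2G$ is scalar-flat. We take $E=\cS^+$, with $a$ the Levi-Civita connection of $\bar G$ on this bundle. The curvature $f_+$ consists of the self-dual Weyl tensor and scalar curvature of $\bar G$, and so vanishes, while $f_-$ is the trace-free Ricci tensor of $\bar G$ \cite{AHS}. With $\rho\equiv1/\psi$ and $t=\log\rho$, define
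\begin{equation}\label{SD}
\tX^2\ =\ (\dd t)^2\, ,\qquad X^2\ =\ 2-\tX^2\, ,\qquad u\ =\ \tX^2/X^2\, ,\qquad v\ =\ 1\, ,
\end{equation}
and
\begin{equation}\label{SDspinor}
\lambda_+\ =\ (\rho/2)^{1/2}\,\mathbf1\, ,\qquad X\lambda_-\ =\ \eta\ \equiv\ -(\slashed\partial t)\lambda_+\, .
\end{equation}
Here $\mathbf1$ is the unit singlet in $\cS^+\otimes\cS^+$, and $\rho$ agrees with its definition in section \ref{SecBil}. We claim that this is a supersymmetric solution wherever $X\neq0$.

We begin with the equations of motion. Equations \eqref{veom} and \eqref{geom} are immediate, and \eqref{aeom} is the Bianchi identity. Since $\tX^2-1=(u-1)/(u+1)$, equation \eqref{ueom} is equivalent to
\begin{equation}\label{Bochner}
(\Delta+2)(\tX^2-1)\ =\ f_-^2\, .
\end{equation}
In our normalization $f_-^2$ is half the square, taken with $G$, of the trace-free Ricci tensor of $\bar G$. That tensor is twice the trace-free part of $\rho^{-1}\nabla_\mu\nabla_\nu\rho=\nabla_\mu\nabla_\nu t+\partial_\mu t\,\partial_\nu t$. Equation \eqref{psi} says that $\Delta t=2+\tX^2$, so
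\begin{equation}
f_-^2\ =\ 2\big[(\nabla\nabla t)^2+\dd t\cdot\dd\tX^2+\tX^4-(1+\tX^2)^2\big]\, .
\end{equation}
Bochner's formula gives $\Delta\tX^2=2(\nabla\nabla t)^2+2\,\dd t\cdot\dd\tX^2-6\tX^2$, and \eqref{Bochner} follows.

We next check supersymmetry. The section $\mathbf1$ is parallel for the connection of $\bar G$, which on spinors is $\nabla_\mu-\frac12\Gamma_{\mu\nu}\partial^\nu t$. Hence
\begin{equation}\label{twistor}
D_\mu\lambda_+\ =\ \tfrac12\big(\Gamma_{\mu\nu}\partial^\nu t+\partial_\mu t\big)\lambda_+\ =\ -\tfrac12\Gamma_\mu\eta\, ,
\end{equation}
which is the positive chirality part of \eqref{grav}. Evaluating $\Gamma^\nu[D_\mu,D_\nu]\lambda_+$ first from the curvature and then from \eqref{twistor}, we get
\begin{equation}
\tfrac32\Gamma_\mu\lambda_+-\tfrac14\sF\Gamma_\mu\lambda_+\ =\ -D_\mu\eta-\tfrac12\Gamma_\mu\slashed D\eta\, .
\end{equation}
Contraction with $\Gamma^\mu$ gives $\slashed D\eta=-2\lambda_+$, and so
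\begin{equation}\label{Deta}
D_\mu\eta\ =\ \tfrac14(\sF-2)\Gamma_\mu\lambda_+\, .
\end{equation}
Since $X^2(1+u)=2$ and $\dd\log X=-\frac14X^2\dd u$, this is the negative chirality part of \eqref{grav}. The positive chirality part of \eqref{dil} is trivial. For the other part, differentiate $(\eta,\eta)=\tX^2N_+$ using \eqref{twistor} and \eqref{Deta}. The result is
\begin{equation}
\big(\sF\eta-2(\slashed\partial\tX^2)\lambda_+-2(1-\tX^2)\eta\, ,\,\Gamma_\mu\lambda_+\big)\ =\ 0\, .
\end{equation}
The spinors $\Gamma_\mu\lambda_+$ are a basis of $\cS^-\otimes E$, so the first entry vanishes. This is the required equation, because $2\,\dd\tX^2=X^4\dd u$ and $2(1-\tX^2)=X^2(1-u)$.

\subsection{Boundary conditions and regularity}\label{SecReg}

Suppose that $G$ is conformally compact, and that near the boundary $G$ and $\psi$ are real, with a smooth expansion
\begin{equation}\label{Neumann}
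\psi\ =\ z_0\big(\psi_1+O(z_0^2)\big)\, ,\qquad\psi_1>0\, .
\end{equation}
Here $z_0$ is the Fefferman--Graham coordinate of some boundary representative $g_0$. Geometrically, \eqref{Neumann} says that $\bar G$ has totally geodesic boundary. The coordinate $z$ associated with $g\equiv\psi_1^2g_0$ has an expansion of the same form, so $\psi=z+O(z^3)$. For an Einstein metric $K=3+\frac14z^2R+O(z^3)$, and \eqref{psi} then gives $\psi=z+\frac18z^3R+O(z^4)$. From \eqref{SD},
\begin{equation}
\log X\ =\ -\tfrac14z^2R+O(z^3)\, ,\qquad\ii\varphi\ =\ \tfrac12(u-1)\ =\ O(z^2)\, .
\end{equation}
The connection on $\cS^+$ restricts to $\omega(g)$ on a totally geodesic boundary. Finally \eqref{SDspinor} gives $\epsilon=(2z)^{-1/2}\big((1+\Gamma_{\bar z})\mathbf1+O(z^2)\big)$. All of \eqref{bc} therefore holds, with $X_1=0$.

If $G$ is everywhere Riemannian and $\psi>0$, the condition $X\neq0$ is automatic. To see this set $H\equiv(\tX^2-1)/\psi$, which tends to zero at the boundary. Equations \eqref{psi} and \eqref{Bochner} give $\nabla^\mu(\psi^2\partial_\mu H)=\psi f_-^2\geq0$. By the maximum principle $H\leq0$, and hence $1\leq X^2\leq2$.

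We conclude that \emph{a conformally compact, half-conformally flat Einstein four-manifold, with a positive solution of \eqref{psi} obeying \eqref{Neumann}, defines a smooth real filling of $(M_3,\psi_1^2g_0)$.}

\subsection{Extension across the null locus}\label{SecExt}

For complex solutions we want to let $\rho$ vanish, so that $\psi$ has a pole. Suppose that $G$, $\rho$ and $X\neq0$ are smooth near a surface $\Sigma$ on which $\rho$ vanishes transversally. Suppose also that
\begin{equation}\label{Hess}
\nabla_\mu\nabla_\nu\rho\ =\ B\,\partial_\mu\rho\,\partial_\nu\rho+\rho\,T_{\mu\nu}\, ,
\end{equation}
with $B$ and $T_{\mu\nu}$ smooth. We now show that the singularity of the gauge field on $\Sigma$ is then a gauge artifact.

Consider the Dirac spinors $\xi=\xi_++\xi_-$ that obey
\begin{equation}\label{Kdef}
(\slashed\partial\rho)\xi_++\rho\,\xi_-\ =\ 0\, ,\qquad(\slashed\partial\rho)\xi_-+\rho\tX^2\xi_+\ =\ 0\, .
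\end{equation}
Away from $\Sigma$ the first equation says $\xi_-=-(\slashed\partial t)\xi_+$, and implies the second. On $\Sigma$ the solutions are the kernel of the non-zero null vector $\dd\rho$. In both cases the solution space has dimension two, so \eqref{Kdef} defines a smooth rank two subbundle $\cK\subset\cS$.

Away from $\Sigma$ the section $\lambda_++\eta$ of $\cS\otimes E$ is an isomorphism $E^*\to\cK$, and we use it to transport the gauge connection to $\cK$. By \eqref{twistor}, the result is $(D_\mu\xi)_+=\nabla_\mu\xi_++\frac12\Gamma_\mu\xi_-$. Applying $-\slashed\partial t$ gives the other component:
\begin{align}
(D_\mu\xi)_-\ &=\ \nabla_\mu\xi_-+\big(\rho^{-1}\nabla_\mu\nabla_\nu\rho-\tfrac12\tX^2G_{\mu\nu}\big)\Gamma^\nu\xi_+\nn\\
&=\ \nabla_\mu\xi_--B\,\partial_\mu\rho\,\xi_-+\big(T_{\mu\nu}-\tfrac12\tX^2G_{\mu\nu}\big)\Gamma^\nu\xi_+\, ,
\end{align}
where the second line uses \eqref{Hess} and \eqref{Kdef}. Both components are smooth across $\Sigma$, so we have a smooth connection on $\cK$.

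We may thus extend $E$ across $\Sigma$ as $\cK^*$. The induced connection on $\Lambda^2\cK$ is flat by continuity. The symplectic form is a parallel section of this line bundle away from $\Sigma$. As $\Sigma$ has codimension two, it extends smoothly and without zeros. Finally $\lambda_++\eta$ is now just the inclusion $\cK\to\cS$, so $\lambda$ is smooth. All the equations hold on $\Sigma$ by continuity.

\section{Examples}\label{SecEx}

We now apply section \ref{SecSD}, first to the three-manifolds in \eqref{list} and then to obtain \eqref{nonzero}.

\subsection{The three-sphere}

Pedersen's half-conformally flat Einstein metrics on the four-ball \cite{Pedersen}, also known as Taub-NUT-AdS \cite{MPS}, may be written as
\begin{equation}
G\ =\ \frac{x+b}{xQ}\,\dd x^2+x(x+b)(\sigma_1^2+\sigma_2^2)+\frac{b^2xQ}{x+b}\,\sigma_3^2\, ,\qquad Q\ \equiv\ 1+2bx+x^2\, .
\end{equation}
Here $x\geq0$, the $\sigma_i$ are the standard left-invariant one-forms on $S^3$, and we take $b=\cosh\beta$ with $\beta>0$. We choose the orientation for which the self-dual Weyl tensor vanishes. For a function of $x$, equation \eqref{psi} is $(x^2Q\psi')'+2x(x+b)\psi=0$. Since $Q'=2(x+b)$, this is equivalent to $\big(Q(x\psi)'\big)'=0$. The solution that is smooth at the centre is
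\begin{equation}
\psi\ =\ \frac1x\int_0^x\frac{\dd y}{1+2by+y^2}\ =\ \frac{\beta}{\sinh\beta}\,\frac1x-\frac{1}{x^2}+O(x^{-3})\, ,
\end{equation}
and it is positive. The Fefferman--Graham coordinate of the Berger sphere $g_0=\sigma_1^2+\sigma_2^2+b^2\sigma_3^2$ is $z_0=x^{-1}-\frac12bx^{-2}+O(x^{-3})$. Hence \eqref{Neumann} holds if and only if
\begin{equation}
\beta\coth\beta\ =\ 2\, .
\end{equation}
The left hand side increases from $1$ to $\infty$, so there is exactly one solution. For this squashing we obtain a smooth real filling of $S^3$ by the four-ball.

\subsection{Hyperbolic fillings}

Let $\mathcal{G}\subset SO_0(4,1)$ be a torsion-free convex cocompact group whose limit set has Hausdorff dimension $d>0$. The limit set carries a Patterson--Sullivan measure, which is a $\mathcal{G}$-invariant conformal density of dimension $d$ \cite{Sullivan}. Use upper half-space coordinates $(z_0,\mathbf{x})$, with infinity outside the limit set. The statement is then that, for a finite positive measure $m$ on the limit set,
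\begin{equation}
\psi\ =\ \int\left(\frac{z_0}{z_0^2+|\mathbf{x}-\mathbf{y}|^2}\right)^{d}\dd m(\mathbf{y})
\end{equation}
is $\mathcal{G}$-invariant. It is positive and obeys $\Delta\psi=-d(3-d)\psi$. When $d=1$ this is \eqref{psi}. Moreover $\psi/z_0$ is then smooth, positive and even in $z_0$ away from the limit set, so \eqref{Neumann} holds. \emph{Every such group with $d=1$ thus gives a smooth real filling with bulk $\mathbb{H}^4/\mathcal{G}$.} The boundary metric is the one introduced by Nayatani \cite{Nayatani}.

Take $\mathcal{G}\subset PSL(2,\C)\subset SO_0(4,1)$ to be a Schottky group of rank $n\geq2$. Then $\mathbb{H}^4/\mathcal{G}$ is a handlebody with boundary $\#^n(S^1\times S^2)$. We use the following standard facts. The space of these groups is connected, $d$ is continuous on it, and $d$ tends to $0$ as the defining circles shrink. Its boundary contains geometrically infinite groups \cite{Chuckrow}, and $d$ tends to $2$ along a sequence converging to one of them \cite{BJ}. There is therefore a group with $d=1$ for each $n\geq2$.

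Alternatively, take $\mathcal{G}$ to be the Fuchsian group of a closed hyperbolic surface $\cC_\gamma$, whose limit set is a round circle. The solution is
\begin{equation}\label{Fuchs}
G=\dd r^2+\sinh^2r\,\dd\phi^2+\cosh^2r\,\dd s^2(\cC_\gamma)\, ,\quad\psi=\frac{1}{\cosh r}\, ,\quad X^2=1+\frac{1}{\cosh^2r}\, ,
\end{equation}
with $\phi$ of period $2\pi$, and it fills $S^1\times\cC_\gamma$. This completes the list \eqref{list}.

\subsection{Complex fillings with non-zero free energy}\label{SecComplex}

We deform \eqref{Fuchs} by adding poles to $\psi$. Put $w=\ex^{\ii\phi}\sinh r$ and $\tilde w=\ex^{-\ii\phi}\sinh r$, so that
\begin{equation}
G\ =\ \dd w\,\dd\tilde w-\dd c^2+c^2\,\dd s^2(\cC_\gamma)\, ,\qquad c\ \equiv\ \sqrt{1+q}\, ,\qquad q\ \equiv\ w\tilde w\, .
\end{equation}
We now treat $w$ and $\tilde w$ as independent complex variables, using the principal square root. From \eqref{Fuchs} one finds
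\begin{gather}
(\dd w)^2=w^2\, ,\qquad\dd w\cdot\dd\tilde w=2+q\, ,\qquad\dd c\cdot\dd w=cw\, ,\qquad(\dd c)^2=c^2-1\, ,\nn\\
\nabla_\mu\nabla_\nu w=wG_{\mu\nu}\, ,\qquad\Delta c=4c-2c^{-1}\, ,\label{wids}
\end{gather}
together with the same equations for $\tilde w$. It follows that $1/c$, $1/w$ and $1/\tilde w$ all solve \eqref{psi}. For a small constant $\alpha>0$ we take
\begin{equation}\label{psicomplex}
\psi\ =\ \frac1c+\frac{\alpha}{w}+\frac{\alpha}{\tilde w}\, .
\end{equation}
Equations \eqref{wids} give $(\dd\psi)^2=\psi^2-c^{-4}+4\alpha^2q^{-2}$, and so
\begin{equation}\label{rhoX}
\rho\ =\ \frac{w\tilde w}{P}\, ,\qquad X^2\ =\ 1+\frac{q^2c^{-4}-4\alpha^2}{P^2}\, ,\qquad P\ \equiv\ \frac qc+\alpha(w+\tilde w)\, .
\end{equation}

On the real slice $P$ has zeros, where the solution is singular. We avoid them by deforming the slice. Let $(s,\theta)$ be polar coordinates on $\R^2$. Fix a smooth function $0\leq j(s)\leq1$, equal to $1$ for $s\leq1$ and to $0$ for $s\geq2$, and set
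\begin{equation}\label{slice}
w\ =\ -\alpha+\zeta\,\ex^{\ii\theta}\, ,\qquad\tilde w\ =\ -\alpha+\zeta\,\ex^{-\ii\theta}\, ,\qquad\zeta\ \equiv\ s\,\ex^{\ii\vartheta j(s)}\, ,
\end{equation}
with $0<\vartheta<\pi/4$ a constant. This map is affine near the origin, and hence smooth. For $s\geq2$ it lies in the real slice. On the compact region $s\leq2$ the pulled-back metric tends to the hyperbolic metric as $(\vartheta,\alpha)\to0$. So if both parameters are small we obtain a smooth allowable metric on $\R^2\times\cC_\gamma$. Non-degeneracy of the metric means that the complexified differential of \eqref{slice} is an isomorphism, so all the holomorphic equations above remain true after pull-back. We fix such a $\vartheta$, and claim that $P$ and $X$ have no zeros if $\alpha$ is small enough.

First let $s\leq s_1$, with $s_1<1$ to be chosen. We have $q=\zeta^2-2\alpha\zeta\cos\theta+\alpha^2$ and $q+\alpha(w+\tilde w)=\zeta^2-\alpha^2$. Using $c=1+O(q)$ and $2\alpha s^2\leq s^4+\alpha^2$, we find
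\begin{equation}
P=\zeta^2-\alpha^2+O\big((s^2+\alpha^2)^2\big)\, ,\qquad X^2P^2=2\zeta^4-4\alpha^2+O\big((s+\alpha)(s^4+\alpha^2)\big)\, ,
\end{equation}
with absolute implied constants. Since $\zeta=s\ex^{\ii\vartheta}$ in this region, the leading terms obey
\begin{equation}
|\zeta^2-\alpha^2|\ \geq\ (s^2+\alpha^2)\sin\vartheta\, ,\qquad|2\zeta^4-4\alpha^2|\ \geq\ (2s^4+4\alpha^2)\sin2\vartheta\, .
\end{equation}
They dominate the errors once $s_1$ and $\alpha$ are small compared with $\vartheta$. Fix such an $s_1$.

Now let $s\geq s_1$. For $\alpha\leq s_1/2$ the ratios $c/w$ and $c/\tilde w$ are uniformly bounded. Hence as $\alpha\to0$ we have $c\psi\to1$ and $X^2\to1+(1+\zeta^2)^{-1}$, uniformly in this region. The second limit has real part at least $1$, because $\mathrm{Re}\,\zeta^2\geq0$. This proves the claim. As $X^2$ is a nowhere zero function on $\R^2$, it has a smooth square root, which we choose to tend to $1$ at infinity.

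The zeros of $\rho$ are now those of $w$ and $\tilde w$. They lie at the two distinct points $(s,\theta)=(\alpha,\mp\vartheta)$. They are transversal, since near them $w$ and $\tilde w$ are affine complex coordinates on $\R^2$. Thus $\Sigma$ consists of two copies of $\cC_\gamma$. Near the first, \eqref{psicomplex} gives $\rho=w/\alpha+w^2J$, with $J$ holomorphic in $(w,\tilde w)$. By \eqref{wids}, $\nabla\nabla\rho=2\alpha^2J\,\dd\rho\otimes\dd\rho$ up to a smooth multiple of $w$. This is the condition \eqref{Hess}, and the second copy is treated in the same way. By section \ref{SecExt} the gauge field and spinor extend smoothly.

Finally, for $s\geq2$ the solution is real, with $\psi=1/\cosh r+2\alpha\cos\phi/\sinh r$. This obeys \eqref{Neumann} with $z_0=2\ex^{-r}$. We have therefore constructed a smooth filling, with allowable metric and $X_1=0$, of the real Riemannian metric
\begin{equation}
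g\ =\ (1+2\alpha\cos\phi)^2\big(\dd\phi^2+\dd s^2(\cC_\gamma)\big)\, .
\end{equation}
By \eqref{mainchi} its free energy is
\begin{equation}\label{Sexample}
\Sren\ =\ \frac{4\pi^2}{\kappa_4^2}\cdot2\,(2-2\gamma)\ =\ -\frac{2\pi}{G_4}(\gamma-1)\, .
\end{equation}

It is instructive to see how this survives the limit $\alpha\to0$, in which the solution tends to \eqref{Fuchs} away from $s=0$. By \eqref{Ios1} and \eqref{Bochner} the on-shell Lagrangian is $6+2(1-X^2)$, up to a total derivative. In the core $s\sim\alpha$ we have $1-X^2\approx4\alpha^2/(\zeta^2-\alpha^2)^2$. The core therefore contributes
\begin{equation}
\frac{1}{\kappa_4^2}\cdot4\pi(\gamma-1)\cdot2\pi\int_0^{\ex^{\ii\vartheta}\infty}\frac{4\alpha^2\,\zeta\,\dd\zeta}{(\zeta^2-\alpha^2)^2}\ =\ -\frac{16\pi^2}{\kappa_4^2}(\gamma-1)\, .
\end{equation}
This leading order estimate does not use the spinor analysis, and it agrees with \eqref{Sexample} in both sign and normalization.

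\section{Discussion}\label{SecDisc}

We have shown that the free energy of a smooth filling with a transversal null locus is a Chern number of that locus. Its vanishing for real solutions reflects the fact that a real spinor cannot be null. We have also shown that real fillings exist for infinitely many three-manifolds, and that complex fillings with non-zero free energy exist for real boundary data.

For the ABJM theory at level $k$, the unit $\pi/2G_4$ in \eqref{main} is the large $N$ three-sphere free energy \cite{DMP}. An allowable filling covered by our result therefore has
\begin{equation}
\Sren\ =\ \frac{\pi\sqrt{2k}}{3}N^{3/2}\,\chi(\Sigma)\, .
\end{equation}
It was suggested in \cite{BRS,BGR} that the twisted free energy is $o(N^{3/2})$ on every three-manifold, provided that smooth real solutions dominate. The solutions of section \ref{SecComplex} have lower action than any smooth real filling. If the suggestion is correct for $S^1\times\cC_\gamma$, they must either fail to contribute or cancel against other contributions, and allowability of the metric does not exclude them. We have not determined whether they lie on the integration contour. A criterion involving the matter fields might exclude them: at $s=0$ we have $X^2\approx-4/\alpha^2$, so the coefficient of the Yang--Mills term is negative there.

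Smoothness has throughout been meant in the four-dimensional sense, as in \cite{BRS,BGR}. The eleven-dimensional interpretation needs care even for real fillings. In that case $\rho$ attains a minimum in the interior, and \eqref{N} shows that $\tX=0$ there. At such a point the warp factor in the uplift of \cite{CLP} vanishes on a three-sphere in $S^7$. It would be interesting to understand these loci in M-theory.

Several questions remain open. Our formula assumes that $\rho$ vanishes transversally, and we have not proved quantization for degenerate zeros. We have not included the second $SU(2)$ gauge field, or treated the five-dimensional problem of \cite{BRS0,BRS}. Our fillings exist for particular boundary metrics, and we do not know which three-manifolds admit one. Finally, by \eqref{main} each three-manifold determines a set of integers, namely the degrees realized by its fillings. For $S^1\times\cC_\gamma$ this set contains $0$ and $4-4\gamma$. Whether it is always bounded below, at least for allowable metrics, is a natural question for the gravitational path integral.

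\end{document}
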